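\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand\note{\par\smallskip\noindent{\bf Remark.} }
\newcommand\example{\par\smallskip\noindent{\bf Example.} }
\newcommand\A{\mathsf A}
\newcommand\B{\mathsf B}
\newcommand\ph\varphi
\newcommand\eps\varepsilon

\begin{document}

\title{The least frequency of a subword:\\ Hurwitz's theorem for arbitrary subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The frequencies of the rarest words of a subshift carry much information about its dynamics. Let $e_n$ be the least positive measure of a cylinder of length $n$ under an invariant measure $\mu$. Boshernitzan~\cite{Bos} proved that a minimal subshift is uniquely ergodic unless $ne_n\to0$.

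Ferenczi~\cite{Fer} raised the problem of describing the values of
$$
  L(\mu)=\limsup_{n\to\infty}\frac1{ne_n}.
$$
For Sturmian subshifts its finite values form the Lagrange spectrum. By the theorems of Hurwitz and Markov, this spectrum begins with $\sqrt5$ and $2\sqrt2$ and first accumulates at $3$; see~\cite{CF}. Ferenczi found the least value for exchanges of three intervals ($2\sqrt5$) and for Arnoux--Rauzy systems ($8.44\ldots$). Boshernitzan and Delecroix~\cite{BD} obtained $d\sqrt5$ for exchanges of $d+1$ intervals. These proofs use the geometry or the renormalization algorithm of the given family. For an arbitrary subshift, the only estimate we have found in the literature is the one by subword complexity~\cite{Fer}, which guarantees just $L(\mu)\ge1$.

We determine the beginning of the spectrum for all aperiodic ergodic measures (see Theorem~\ref{main}). Hurwitz's theorem holds for all of them, and the value $\sqrt5$ occurs only for morphic images of the Fibonacci subshift. Markov's theorem does not carry over. The second value is $(13\sqrt{34}-34)/15$, and the third, $1+4/\sqrt5$, is already an accumulation point. Both are less than $2\sqrt2$.

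The method comes from the paper of Bogdanov and Chelnokov~\cite{BC} on periodic words defined by few forbidden subwords. They weigh each fork (bispecial word) by its significance, the number of its occurrences in a period. At regular forks significances grow no faster than Fibonacci numbers, while an exceptional, doubling fork forces a penalty at other forks. We follow this scheme with frequencies in place of numbers of occurrences, and keep track of lengths as well. We also use return words in the sense of Durand~\cite{Dur}. Two-letter morphisms like those of Section~\ref{est} appear, under a hypothesis on complexity, in the work of Creutz and Pavlov~\cite{CP}. The estimate in Proposition~\ref{nodes} is related to the bound of de~Bruijn and Erd\H{o}s~\cite{dBE} for successive subdivisions of a circle.

\section{Preliminaries}

Let $X$ be a finite alphabet. Throughout, $\mu$ is an ergodic shift-invariant probability measure on $X^{\mathbb Z}$ which is {\em aperiodic}, that is, not concentrated on a finite orbit. The {\em significance} $z(v)$ of a finite word $v$ is the measure of its cylinder. Clearly,
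$$
  z(v)=\sum_{a\in X}z(va)=\sum_{a\in X}z(av).
$$

By the ergodic theorem we can fix a two-sided infinite word $\omega$ that contains only words of positive significance, each with frequency $z(v)$ in both directions. {\em Subwords} are finite subwords of $\omega$, and $N(n)$ is the number of those of length $n$. The word $\omega$ is not periodic, so $N(n+1)>N(n)$ and $N(n)\ge n+1$ by the theorem of Morse and Hedlund~\cite{MH}.

Put $\ph=(1+\sqrt5)/2$ and
$$
  \xi_1=\sqrt5,\qquad \xi_2=\frac{13\sqrt{34}-34}{15}=2.7868\ldots,\qquad
  \xi_3=1+\frac4{\sqrt5}=2.7888\ldots
$$
Let $\Omega_1$ and $\Omega_2$ be the uniquely ergodic subshifts of the primitive substitutions
$$
  \sigma_1:\ 0\mapsto1,\ \ 1\mapsto01;\qquad\qquad
  \sigma_2:\ 0\mapsto001110011,\ \ 1\mapsto10011001110011.
$$
Thus $\Omega_1$ is the Fibonacci subshift. Here is our main result.

\begin{thm}\label{main}
(1) If $L(\mu)<\xi_3$, then $L(\mu)=\xi_i$ for $i=1$ or $i=2$. In this case $\omega$ is, up to a shift, the image of a word from $\Omega_i$ under a non-erasing morphism.

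(2) The values $\xi_1$ and $\xi_2$ are attained on $\Omega_1$ and $\Omega_2$. The value $\xi_3$ is also attained, and it is a limit of larger values of $L$.
\end{thm}

\begin{cor}\label{hur}
For infinitely many $n$ there is a word $v$ of length $n$ with $0<z(v)<\dfrac1{\sqrt5\,n}$.
\end{cor}

Both statements are proved at the end of Section~\ref{est}.

\note For the Sturmian coding of the rotation by $\alpha$ one has $e_n=\min_{1\le k\le n}\|k\alpha\|$, so the corollary contains Hurwitz's theorem. By Boshernitzan's criterion, both statements apply to every invariant probability measure on an infinite minimal subshift.

\begin{df}
A subword is {\em right (left) special} if it has at least two extensions by a letter to the right (left). A {\em fork} is a subword that is both right and left special.

A nonempty word $R$ is a {\em loop} of a subword $v$ if $vR$ is a subword that ends with $v$ and contains exactly two occurrences of $v$. A {\em node} is a fork with exactly two loops.
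\end{df}

We denote the loops of a node $v$ by $P$ and $Q$, and their lengths by $p\le q$. We put
$$
  x=z(vP),\qquad y=z(vQ),\qquad T=|v|+2,\qquad D=p+q-T .
$$
The occurrences of $v$ decompose $\omega$ into loops. This gives the {\em derived word} of $v$, a non-periodic word in the letters $P,Q$. For a finite word $V$ in these letters we write $z[V]=z(vV)$, and $|V|$ means the length of $V$ over $X$.

\begin{lm}\label{node}
Every node has the following properties.

(1) $px+qy=1$.

(2) Each subword of length less than $T$ has significance at least $\min(x,y)$. Also, $D\ge0$.

(3) If $CVC'$ occurs in the derived word, where $C,C'\in\{P,Q\}$, then $z[CVC']$ is the significance of a subword of length $T+|V|$.

(4) If $p+D<T$, then $y$ is the significance of a subword of length $p+D$.
\end{lm}

\begin{proof}
Cut $\omega$ at the starting points of the occurrences of $v$. The two kinds of pieces have lengths $p,q$ and frequencies $x,y$, which gives (1).

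A subword of length less than $T$ that starts in a piece lies inside the corresponding copy of $vP$ or $vQ$. So its significance is $kx+ly$, where $k$ counts its occurrences starting at the first $p$ positions of $vP$, and $l$ those starting at the first $q$ positions of $vQ$. In particular, $T\le N(T-1)\le p+q$. This gives (2).

Since $v$ is a fork, $P$ and $Q$ begin with different letters, and the final $v$ is preceded by different letters in $vP$ and $vQ$. To specify $C$ and $C'$ is therefore the same as to extend $vV$ by one letter on each side. This gives (3).

Let $m=p+D<T$. The word $vP$ has period $p$, so it contains at most $p$ subwords of length $m$. There remain at least $m+1-p=D+1$ subwords of this length, and they have $k=0$. They do not occur in $v$, so together they take at most $q-(T-1-m)=2D+1$ of the first $q$ positions of $vQ$. Hence one of them has $l=1$.
\end{proof}

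\section{Combinatorics}

\begin{prop}\label{nodes}
If $L(\mu)<3$, then there are arbitrarily long nodes.
\end{prop}

\begin{proof}
Suppose that $N(n+1)-N(n)=1$. Then only one subword $v$ of length $n$ is right special, and it has two extensions. The letter after $v$ determines $\omega$ up to the next occurrence of $v$, so $v$ has two loops. Extend $v$ to the left as long as the extension is unique. As $\omega$ is not periodic, this process stops at a node.

It remains to refute the assumption that $N(n+1)-N(n)\ge2$ for all large $n$. Put
$$
  H_n=-\sum_{|v|=n}z(v)\log z(v)\le-\log e_n\le\log n+O(1).
$$
The difference $h_n=H_{n+1}-H_n$ is the sum, over right special subwords of length $n$, of the values
$$
  \Phi(z_1,\dots,z_k)=\sum_i z_i\log\frac{z_1+\dots+z_k}{z_i},
$$
where the $z_i$ are the significances of the right extensions. The function $\Phi$ is homogeneous and increases in each argument. Put
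$$
  \alpha=2\Phi(1,1)=4\log2,\qquad \beta=\Phi(1,1,1)=\Phi(2,1)+\Phi(1,1)=3\log3 .
$$
For large $n$ we have $e_{n+2}\ge1/(3n)$, and so $3nh_n\ge\alpha$.

We claim that $3nh_n<\beta$ implies $h_{n+1}=h_n$. In this case there are exactly two right special subwords of length $n$, with two extensions each. None of the four extensions is left special, since its significance would then be at least $2e_{n+2}$. Thus each has a unique left extension, of the same significance. The right extensions of right special subwords of length $n+1$ are among the four words obtained. As $N(n+2)-N(n+1)\ge2$, both pairs persist, and the claim follows.

Let $a\le n<b$ be a maximal interval on which $h_n$ has a constant value $h$, with $a$ large. It is finite because $H_n=O(\log n)$. We have $3ah\ge\alpha$ and $3bh\ge\beta$. The logarithmic mean is at least the geometric mean, so
$$
  H_b-H_a=(b-a)h\ge h\sqrt{ab}\,\log\frac ba\ge\frac{\sqrt{\alpha\beta}}3\log\frac ba .
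$$
Since $\alpha\beta=9.13\ldots>9$, summing over the intervals contradicts $H_n\le\log n+O(1)$.
\end{proof}

For the rest of this section, and in Sections~\ref{elem} and~\ref{blocks}, we assume that
$$
  L(\mu)<K<2.8
$$
for a fixed $K$, and we consider only sufficiently long nodes. Most arguments will end with the contradiction $K\ge2.8$.

To pass to the {\em scale of a node} means to divide all lengths by its $T$ and to multiply all significances by $KT$. We keep the same notation for the scaled quantities. In any such scale, the significance of a long subword is at least the reciprocal of its length. The products $px$ and $qy$ are the {\em masses} of the two letters; they are the same in all these scales.

\begin{prop}\label{basic}
In the scale of a node put $S=p+q=1+D$. Then $S\ge1$, $q\ge1/2$, $px+qy=K$, and
\begin{equation}\label{fut}
  z[CVC']\ge\frac1{1+|V|}
\end{equation}
whenever $CVC'$ occurs in the derived word. Moreover,
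\begin{equation}\label{past}
  y\ge\frac1{p+D}=\frac1{2p+q-1}.
\end{equation}
\end{prop}

\begin{proof}
Everything except \eqref{past} follows from Lemma~\ref{node}(1)--(3). If $p+D\ge1$, use $y\ge z[PQ]\ge1$. Otherwise use Lemma~\ref{node}(4). The subword found there is long, because its unscaled significance is at most $1/q$, which is small.
\end{proof}

\begin{df}
A node is {\em exceptional} if its derived word contains both $PP$ and $QQ$, and {\em regular} otherwise. A {\em run} is a maximal group of equal consecutive letters in the derived word, and its {\em size} is the number of these letters. A run is {\em short} if its size is $1$, and {\em long} otherwise.
\end{df}

In the scale of an exceptional node, \eqref{fut} gives
\begin{equation}\label{exc}
  x,y\ge z[PQ]+1\ge2,\qquad K\ge2S,\qquad S<1.4 .
\end{equation}
We shall need the non-decreasing function
$$
  G(w)=\frac{2w}{1+2w}+\frac{3w}{1+w}\quad\Bigl(w\le\frac12\Bigr),\qquad
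  G(w)=\min\Bigl(2,\frac{6w}{1+2w}\Bigr)\quad\Bigl(w\ge\frac12\Bigr).
$$
Note that $G(w)\ge3w$ for $w\le1/2$.

\begin{prop}\label{runs}
Let $\{U,W\}=\{P,Q\}$. Suppose that $W$ has scaled length $w$ and runs of at least two sizes, and put $\tau=1/(1+w)$.

(1) If $W$ has short runs, then its short runs and its long runs each have total significance at least $\tau$. Otherwise $z[W]\ge2z[PQ]+\tau$.

(2) We have $z[W]\ge2+\tau$ if $w\le1/2$, and $z[W]\ge4\tau$ if $w\ge1/2$.

(3) If $W$ has long runs of two sizes, then the long runs contribute at least $G(w)$ to its mass.
\end{prop}

\begin{proof}
Write $z[W]=z[UWU]+z[UWW]+z[WWU]+z[WWW]$. Each nonzero term is at least $\tau$, which gives (1). If all four terms are nonzero, then $z[W]\ge4\tau$. Otherwise exactly one of the outer terms vanishes. Then the middle terms equal $z[PQ]$ or $z[WW]$, and $z[W]\ge2+\tau$. Taking the smaller bound gives (2).

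Let $i<i'$ be the two largest sizes, with $i\ge2$. The runs of these sizes have significances $z[UW^iU]$ and $z[UW^{i+1}]$, both at least $1/(1+iw)$. If $i'=i+1$, the second equals $z[W^{i+1}]\ge1/(1+(i-1)w)$. So the contribution to the mass is at least one of the numbers
$$
  \frac{iw}{1+iw}+\frac{(i+1)w}{1+(i-1)w},\qquad \frac{(2i+2)w}{1+iw}.
$$
For $w\le1/2$ the first is the smaller, and it increases with $i$. For $w\ge1/2$ the second is the smaller. It does not decrease with $i$ if $w\le1$, and it is at least $2$ if $w\ge1$.
\end{proof}

\begin{thm}\label{struct}
In the derived word of a sufficiently long node, exactly one of the two letters has all its runs of the same size.
\end{thm}

\begin{proof}
Both letters cannot have this property, as the derived word is not periodic. Suppose that neither has it. Then the node is exceptional. We work in its scale and use $q\ge\max(p,1-p)$.

Let $p\le1/6$. By \eqref{past} and \eqref{exc}, $qy\ge\max\bigl(2q,\,q/(2p+q-1)\bigr)\ge3-4p$, since the first expression increases with $q$, the second decreases, and they agree at $q=3/2-2p$. Proposition~\ref{runs}(2) gives $K\ge3-2p+p/(1+p)>2.8$. So $p>1/6$, and there are three cases.

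1. {\em Neither letter has long runs of two sizes.} Then both have short runs. Consider the $2\times2$ tables $(z[CPQC'])$ and $(z[CQPC'])$. They record whether two consecutive runs are short or long, and they have no zero rows or columns. If both had only two nonzero entries, each run would determine the next, and the word would be periodic. So one of them has three or four nonzero entries, whose sum is $z[PQ]$. With four entries, $z[PQ]\ge4/(1+S)$. With three, one entry is alone in its row and another is alone in its column, so Proposition~\ref{runs}(1) gives
$$
  z[PQ]\ge\frac1{1+p}+\frac1{1+q}+\frac1{1+S}\ge\frac4{2+S}+\frac1{1+S}.
$$
Either way, $K\ge S(z[PQ]+1)\ge17/6$.

2. {\em The letter $P$ has long runs of two sizes.} Then
$$
  K\ge G(p)+\max\Bigl(\frac{4q}{1+q},\ \frac q{2p+q-1}\Bigr).
$$
For $p\ge1/2$ this is at least $17/6$. For $2/5\le p\le1/2$ the maximum is at least $4-4/(2-p)$. For $1/6\le p\le2/5$ it is at least $4-3/(2-2p)$, the common value of the two expressions at $q=(5-8p)/3$. The resulting bound for $K$ is concave in $p$ on each of the two intervals. At $p=1/6$, $2/5$, $1/2$ it equals $2.878\ldots$, $2.801\ldots$, $2.833\ldots$

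3. {\em Only $Q$ has long runs of two sizes.} Then $P$ has short runs, so $z[PQ]\ge2/(1+p)$. If $Q$ has no short runs, then \eqref{exc} and Proposition~\ref{runs}(1) give
$$
  K\ge p+\frac{2p+4q}{1+p}+\frac q{1+q}\ge\frac52+\frac13 .
$$
If $Q$ has short runs, then $K\ge px+q/(1+q)+G(q)$. For $p\ge1/2$ this is at least $19/6$. For $1/6\le p\le1/2$ it is at least
$$
  2p+\frac p{1+p}+\frac{1-p}{2-p}+\frac{6(1-p)}{3-2p},
$$
a concave function with values $2.805\ldots$ and $19/6$ at the endpoints.
\end{proof}

\section{Estimates}\label{est}

Theorem~\ref{struct} lets us pass from each long node to a longer one, and so encode $\omega$ by a sequence of moves. We first express $L(\mu)$ through this sequence. We then find which sequences are possible.

\subsection{Sequences of moves}

Let $v$ be a node at which all runs of a letter $U$ have size $i$, and let $W$ be the other letter. We denote the lengths of $U$ and $W$ by $u$ and $w$. The derived word contains $UW$, $WU$ and $WW$. Hence $v'=vW$ is a node, with loops $W$ and $U^iW$.

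\begin{df}
The passage from $v$ to $v'$ is the {\em move} $\A_i$ if $U=P$, and the move $\B_i$ if $U=Q$. The moves $\A=\A_1$ and $\B=\B_1$ are {\em regular}; the others are {\em exceptional}.
\end{df}

A move is exceptional exactly when the node $v$ is. We mark the parameters of $v'$ by primes:
$$
\begin{array}{c|c|c|c|c}
 &(p',q')&T'&D'&(x',y')\\ \hline
\A_i&(q,\ ip+q)&T+q&D+(i-1)p&(y-x/i,\ x/i)\\
\B_i&(p,\ p+iq)&T+p&D+(i-1)q&(x-y/i,\ y/i)
\end{array}
$$
For any node put $t=p/q$, $d=D/q$ and $\rho=x/y$. Its {\em cost} is
$$
  \kappa=\frac{1+t\rho}{(1-d)\min(1,\rho)} .
$$

\begin{prop}\label{cost}
For every move, $e_n=\min(x',y')$ when $T\le n<T'$, and $\kappa'=1/(Te_T)$. Hence $L(\mu)=\limsup\kappa$ along any infinite sequence of successive moves.
\end{prop}

\begin{proof}
We have $x'=z[WW]$ and $y'=z[WU]$, so $e_T\le\min(x',y')$ by Lemma~\ref{node}(3). Also $e_{T'-1}\ge\min(x',y')$ by Lemma~\ref{node}(2). It remains to note that $T=T'-p'=q'-D'$ and $p'x'+q'y'=1$.
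\end{proof}

The move $\B$ cannot repeat forever, since it preserves $y$ and increases $q$, while $qy\le1$.

\example Every sequence of moves containing $\A\A$ infinitely often is realized. Indeed, a move defines the morphism $P\mapsto W$, $Q\mapsto U^iW$. Let $\theta_1,\theta_2,\dots$ be these morphisms, and take the subshift generated by the subwords of the words $\theta_1\cdots\theta_m(Q)$. It is minimal, because the morphism of $\A\A$ has a positive matrix. For any ergodic measure on it, the empty word is a node, and the moves starting from it are the prescribed ones. The measure is aperiodic, since arbitrarily long subwords have two loops. With $P=0$ and $Q=1$, the morphism of $\A$ is $\sigma_1$, and that of $\A_2\B\A\A\A$ is $\sigma_2$.

\subsection{Elementary restrictions}\label{elem}

We return to the assumption $L(\mu)<K<2.8$. Proposition~\ref{nodes} and Theorem~\ref{struct} provide an infinite sequence of moves, of which we discard an initial part. By Proposition~\ref{cost}, in any scale,
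\begin{equation}\label{birth}
  x',y'\ge\frac1T=\frac1{q'-D'} .
\end{equation}

\begin{prop}\label{AB}
The move $\A$ is never followed by $\B$.
\end{prop}

\begin{proof}
Suppose that a node is followed by $\A\B$. These moves lead to loops of lengths $q$, $p+2q$ and significances $y-2x$, $x$. By \eqref{birth}, $x\ge1/(q-D)$ and $y-2x\ge1/(p+2q)$. So
$$
  K\ge\frac{2+t}{1-d}+\frac1{2+t}\ge2+t+2d+\frac1{2+t}.
$$
If $t\ge0.4$, this is at least $2.4+1/2.4>2.8$. Let $t<0.4$. By \eqref{past} and \eqref{birth}, $K\ge t+1/(t+d)$. Hence $t+2d\ge2/(2.8-t)-t>0.4$, and again $K\ge2.4+1/2.4$.
\end{proof}

\begin{prop}\label{XA}
An exceptional move is never followed by $\A$.
\end{prop}

\begin{proof}
Suppose otherwise, and use the scale of the exceptional node. By \eqref{birth}, $x'\ge1$ and $y'-x'\ge1/(1+w)$. So $y'\ge g$, where $g=(2+w)/(1+w)$, and
$$
  K\ge(2u+w)g+w .
$$
If $w\le2/3$, then $2u+w\ge2-w$ gives $K\ge(4+w)/(1+w)\ge2.8$. If $w>2/3$ and $2u+w\ge4/3$, then $K\ge4g/3+w\ge2.8$. In the remaining case $u<w$, so $U=P$, and \eqref{past} gives $y>3$. Then $w=q<1$ and $x\ge2g>3$, whence $K>3S\ge3$.
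\end{proof}

\subsection{The penalty for an exceptional move}\label{blocks}

\begin{df}
A {\em block} is an exceptional move $\A_i$ or $\B_i$ together with all the moves $\B$ that directly follow it. The number of these moves is denoted by $j$.
\end{df}

A block is followed by $\A$ or by another block. If $j=0$, only the latter is possible, by Proposition~\ref{XA}. We study a block in the scale of its first node, and mark the parameters of its last node by asterisks:
$$
  p^*=w,\qquad q^*=iu+(j+1)w,\qquad T^*=1+(j+1)w,\qquad D^*=iu+w-1 .
$$
By \eqref{birth}, $y^*=y'\ge1$ and $x^*\ge1/(1+jw)$.

\begin{prop}\label{block}
(1) $D^*\ge u$ and $D^*\ge w/K$.

(2) If $j\ge1$, then $W$ has mass at least $G(w)$, so that $K\ge iu+G(w)$. Also,
\begin{equation}\label{E}
  K\ge2Sy^*+(i-2)u+(j-1)w+\frac w{1+jw},
\end{equation}
and the right-hand side increases with $j$.

(3) If another block follows, then $x^*,y^*\ge2/T^*$ and $K\ge2+D^*$.
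\end{prop}

\begin{proof}
(1) We have $D^*\ge u+D$. This suffices if $U=Q$. If $U=P$, then \eqref{past} gives $D^*\ge1/y\ge q/K$.

(2) All runs of $W$ are long, so Proposition~\ref{runs}(3) applies, and $z[U]=iy^*\ge i$. Inequality \eqref{E} comes from $K=p^*x^*+q^*y^*$.

(3) The first claim is \eqref{exc} for the last node. It gives
$$
  K\ge(iu+T^*-1)\max\Bigl(1,\frac2{T^*}\Bigr)+\frac{2w}{T^*} .
$$
As a function of $T^*$, this is least at $T^*=2$, where it equals $2+D^*$.
\end{proof}

\begin{lm}\label{large}
No exceptional node has $S\ge2/\ph$ and $p\ge1/3$ in its own scale.
\end{lm}

\begin{proof}
Consider the block starting at such a node. If $j\ge1$, then $K\ge2S+1/3>2.8$; this follows from \eqref{E} if $w\ge1/2$, and from $G(w)\ge3w$ otherwise. So $j=0$, and the next node is exceptional. In its own scale it has $S'\ge2S/(1+w)$.

If $W=P$, then $S'\ge2S/(1+S/2)>1.4$, contrary to \eqref{exc}. So $W=Q$. The next node then has $p'=q/(1+q)\ge1/3$ and $S'\ge2S/(S+2/3)\ge2/\ph$, and the same argument applies to it. Thus two moves $\A_i$, $\A_{i'}$ with $i,i'\ge2$ lead to a third exceptional node, for which
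$$
  S''\ge\frac{2(ip+2q)}{1+ip+2q}\ge\frac{4S}{1+2S}>1.4 .
$$
This again contradicts \eqref{exc}.
\end{proof}

\begin{lm}\label{often}
The move $\A$ occurs infinitely often.
\end{lm}

\begin{proof}
Otherwise the sequence eventually consists of blocks. Take a late block. Its first node ends the previous block, so $D\ge p/K$ by Proposition~\ref{block}(1). If $U=Q$, then
$$
  K\ge2+D^*\ge3+2D-p>3-2p/7>2.8,
$$
because $p\le S/2<0.7$. So $U=P$, and Proposition~\ref{block}(3) gives
$$
  K\ge ip+(j+1)q+\frac{2q}{1+(j+1)q}.
$$
For $j\ge2$ this is at least $2.9$. Hence $j\le1$, and
\begin{equation}\label{j1}
  j=1\quad\Longrightarrow\quad K\ge D^*+q+3/2\ge2S+1/2 .
\end{equation}

Let $T_m,D_m,w_m$ be the unscaled parameters at the start of the $m$th block. Then $T_{m+1}-T_m=(j+1)w_m\le2w_m$ and $D_{m+2}-D_{m+1}\ge w_m$. So $D_{m+1}\ge T_m/2-O(1)$, and $D^*\ge0.49$ for all late blocks. By \eqref{j1}, $q<0.81$ when $j=1$; by \eqref{exc}, $q<1.4$ when $j=0$. In both cases $T^*<2.62$, so the next block starts with $S\ge1+0.49/2.62>1.18$. By \eqref{j1} it has $j=0$.

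Thus $j=0$ for all late blocks. The same count now gives $D_{m+1}\ge T_m-O(1)$, and $K\ge2+D^*$ yields $K\ge3$.
\end{proof}

\begin{lm}\label{golden}
Let a node be reached from the end of a block by one or more moves $\A$. Then in its scale
$$
  p>\frac S3,\qquad y\ge\frac1{p-D},\qquad 0<p-D\le\frac S{\ph^2},\qquad q\le\frac{1+2D}\ph .
$$
\end{lm}

\begin{proof}
A move $\A$ gives $q'<2p'$, $y'=x$ and $p'-D'=q-D>0$. With \eqref{birth}, this proves the first two inequalities and $p-D>0$.

Put $\eta=q-\ph p$. The remaining inequalities say that $-\ph^2D\le\eta\le\ph D$. The move $\A$ preserves $D$ and multiplies $\eta$ by $-1/\ph$. So it suffices to prove $0\le\eta^*\le\ph^3D^*$ for the block, in whose scale we now work. It has $j\ge1$, so $\eta^*>0$.

Let $U=Q$. Since $q^*\le K$, we have $\eta^*<2.8-\ph p\le\ph^3\max(p,1-p)\le\ph^3D^*$.

Let $U=P$. Then $\eta^*=D^*+1+(j-\ph)q$, and we need
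$$
  1+(j-\ph)q\le2\ph D^* .
$$
By \eqref{E}, $j\le2$, and $j=2$ forces $q<0.55$. If $q\le0.6$, the left side is less than $1.23$, while $D^*\ge p\ge0.4$ makes the right side greater than $1.29$. If $q>0.6$, then $j=1$ and the left side is less than $0.63$, while $D^*\ge q/K$ makes the right side greater than $0.69$.
\end{proof}

We can now show that an exceptional move must be a doubling, and that it forces the next two moves.

\begin{thm}\label{penalty}
If $L(\mu)<2.8$, then the sequence of moves ends with $\A\A\A\dots$ or with
\begin{equation}\label{form}
  \A_2\B\A^{k_1}\,\A_2\B\A^{k_2}\,\A_2\B\A^{k_3}\dots,\qquad k_1,k_2,\ldots\ge1 .
\end{equation}
\end{thm}

\begin{proof}
If there are finitely many blocks, Lemma~\ref{often} and Proposition~\ref{AB} give the first alternative. Otherwise they show that some late block starts at a node as in Lemma~\ref{golden}. It suffices to prove that every such block is $\A_2\B$ and is followed by $\A$, for the next block then starts at a node of the same kind. Lemma~\ref{golden} and \eqref{exc} imply
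\begin{equation}\label{cons}
  1+p\le(1+\ph^{-2})S,\qquad 1+q\le\ph S,\qquad \frac1\ph-\frac D{\ph^2}\le q<1 .
\end{equation}

{\em Step 1: $U=P$.} Suppose that $U=Q$. If $j=0$, the next node is exceptional, and
$$
  K\ge\frac{4S}{1+p}\ge\frac4{1+\ph^{-2}}>2.89 .
$$
If $j\ge1$ and $i=2$, then $2y^*=y\ge\ph^2/S$, and \eqref{E} gives $K\ge\ph^2+1/4>2.86$. If $j\ge1$ and $i\ge3$, it gives $K\ge2+q+p/(1+p)\ge17/6$.

{\em Step 2: $j=1$.} If $j=0$, the next node is exceptional. In its own scale it has $p'=q/(1+q)\ge1/3$ and $S'\ge2S/(1+q)\ge2/\ph$, contrary to Lemma~\ref{large}. If $j\ge2$, then \eqref{E} and \eqref{cons} give $K\ge2S+q+1/4>2.86$.

{\em Step 3: $i=2$.} The last inequality of Lemma~\ref{golden} says that $2p\ge1-q/\ph^2$. So if $i\ge3$, Proposition~\ref{block}(2) gives
$$
  K\ge3\max\Bigl(1-q,\ \frac{1-q/\ph^2}2\Bigr)+\frac{6q}{1+2q}.
$$
This function decreases on $[1/2,1/\ph]$ and increases on $[1/\ph,1]$. Its least value is $2.804\ldots$

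{\em Step 4: the next move is $\A$.} The last node of our block has loops of lengths $q$ and $2S$, and $T^*=1+2q$. Suppose that a second block starts there.

Let the second block begin with some $\B_{i'}$. In its scale, its letter $W$ has length $w=q/(1+2q)<1/3$. The mass of this letter is at least $3w$. Indeed, by Proposition~\ref{block} it is at least $G(w)$ if the second block contains $\B$, and at least $4w/(1+w)$ otherwise. The other letter has mass $2Sy^*\ge2S$. Thus $K\ge2S+3q/(1+2q)$. For $q\ge4/7$ this is at least $2.8$. For $q<4/7$, \eqref{cons} gives $D>0.12$, so $K>2.24+0.75$.

Let the second block be a single move $\A_{i'}$. It ends at an exceptional node. In the scale of that node, the shorter loop has length $2S/(1+2q+2S)\ge1/3$, and the sum of the lengths is at least
$$
  \frac{4S+2q}{1+2q+2S}\ge\frac2\ph .
$$
Here we used $q\le(1+2D)/\ph$. This contradicts Lemma~\ref{large}.

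Finally, let the second block begin with $\A_{i'}\B$. Apply \eqref{E} to it and use $q\le(1+2D)/\ph$:
$$
  K\ge\frac{2(2S+q)}{1+2q}+\frac{2S}{1+2q+2S}
   \ge\frac{2(\ph^2+2\ph D)}{\sqrt5+4D/\ph}+\frac{2+2D}{\ph^3+2\sqrt5\,D}.
$$
The last expression increases with $D\ge0$ and equals $2.813\ldots$ at $D=0$.
\end{proof}

\subsection{The general estimate}

It remains to find the costs along a sequence of the form \eqref{form}. We no longer make any assumption on $L(\mu)$.

Put $\psi(s)=1/(1+s)$. The move $\A$ gives $t'=\psi(t)$ and $\rho=\psi(\rho')$. The block $\A_2\B$ gives $t^*=1/(2+2t)$ and $\rho=2/(2+\rho^*)$. Hence at every late exceptional node
$$
  1/2<t<4/5,\qquad 2/3<\rho<4/5 .
$$
In terms of the parameters of this node, the next three nodes have costs
\begin{equation}\label{three}
  \kappa_1=\frac{2(1+t\rho)}{(1+t-d)\rho},\qquad
  \kappa_2=\frac{1+t\rho}{(2+t-d)(1-\rho)},\qquad
  \kappa_3=\frac{1+t\rho}{(3+t-d)(3\rho/2-1)} .
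\end{equation}
All further nodes, up to and including the next exceptional one, have ratio of lengths less than $2/3$ and ratio of significances in $(5/9,1)$. Their costs therefore satisfy
\begin{equation}\label{rest}
  \kappa<\frac{2/3+9/5}{1-\delta},\qquad\text{where}\quad\delta=\frac{t+d}{5+4t}.
\end{equation}
In particular, they are less than $2.75$ if $\delta<0.1$.

At $(t,d,\rho)=(1/\ph,\,0,\,2/\ph^2)$ we have $\kappa_1=\kappa_2=2.38\ldots$ and $\kappa_3=\xi_3$. Put $\eps=\rho-2/\ph^2$ and $\gamma=\xi_3/\ph^4=0.4068\ldots$ The condition $\kappa_3\le\xi_3$ can be rewritten as
$$
  \Bigl(\frac2{\ph^2}-\gamma\Bigr)\Bigl(t-\frac1\ph\Bigr)+\gamma d
  \le\eps\Bigl(\frac32\,\xi_3(3+t-d)-t\Bigr).
$$
Here $0.357<2/\ph^2-\gamma<\gamma$, and the coefficient of $\eps$ lies between $0$ and $15.1$. Thus
\begin{equation}\label{crit}
  \kappa_3\le\xi_3\ \text{ and }\ t+d>\frac1\ph
  \quad\Longrightarrow\quad \eps>\frac1{43}\Bigl(t+d-\frac1\ph\Bigr).
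\end{equation}

\begin{lm}\label{gaps}
If $\kappa_3\le\xi_3$ for all late blocks of \eqref{form}, then the exponents $k_1,k_2,\dots$ are eventually all equal to $1$ or all equal to $3$.
\end{lm}

\begin{proof}
Let a late block be preceded by exactly $k$ and followed by exactly $m$ moves $\A$. Let $s>1/2$ be the value of $t$ at the start of the previous block, and take the longer loop there as the unit. That block ends with lengths $1$ and $2+2s$, with $D\ge s$, and with $q-\ph p=2s+\ph^{-2}$. So at the start of our block
\begin{equation}\label{before}
  t+d-\frac1\ph\ge\frac{s-(-1)^k\ph^{-k-1}(2s+\ph^{-2})}{F_k+(2+2s)F_{k+1}}>0,
\end{equation}
where $F_1=F_2=1,\ F_3=2,\dots$ are the Fibonacci numbers. By \eqref{crit}, $\eps>0$.

Let $r\in(2/3,4/5)$ be the value of $\rho$ at the start of the next block. Then $\rho^*=\psi^m(r)$, and
\begin{equation}\label{after}
  \eps=\frac{2(1/\ph-\rho^*)}{\ph^2(2+\rho^*)},\qquad
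  \frac1\ph-\rho^*=\frac{(-1)^{m+1}(r-1/\ph)}{\ph^m(F_{m+1}+F_mr)} .
\end{equation}
Hence $m$ is odd. So all late exponents are odd, including $k$.

For odd $k$ the fraction in \eqref{before} increases with $s$. Substituting $s=1/2$ and using \eqref{crit}, we get
$$
\begin{array}{c|cccc}
k&1&3&5&\ge7\\ \hline
\eps>&0.005&0.001&0.00046&\ph^{-k-2}/86
\end{array}
$$
On the other hand, $\rho^*>\psi^m(4/5)$, which is at least $14/23$ for $m\ge3$ and at least $37/60$ for $m\ge5$. This gives $\eps<0.003$ for $m\ge3$ and $\eps<0.0004$ for $m\ge5$. For all $m$, \eqref{after} gives $\eps<0.06\,\ph^{-2m}$.

Comparing the bounds, we see that $m\le k$ always, and that $m<k$ if $k\ge5$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main}]
We compute $L(\mu)$ by Proposition~\ref{cost} for four kinds of sequences.

If the moves end with $\A\A\A\dots$, then $\rho=1/\ph$ at all late nodes, $t\to1/\ph$ and $d\to0$. So $L(\mu)=\ph+1/\ph=\xi_1$.

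If the exponents in \eqref{form} are eventually $1$, one period sends $(p,q)$ to $(2p+2q,\,2p+3q)$ and $D$ to $D+p$. At exceptional nodes $t$ and $\rho$ tend to $(\sqrt{17}-1)/4$, and $d$ tends to $(5-\sqrt{17})/4$. So $\kappa_2\to2.866\ldots$, and $L(\mu)>\xi_3$.

If they are eventually $3$, one period sends $(p,q)$ to $(4p+5q,\,6p+8q)$ and $D$ to $D+p$. The old significances are obtained from the new ones by the transposed matrix. At exceptional nodes the limits are
$$
  t=\frac{\sqrt{34}-2}6,\qquad \rho=\frac{\sqrt{34}-2}5,\qquad d=\frac t{5+\sqrt{34}} .
$$
By \eqref{three}, $\kappa_1\to2.461\ldots$, $\kappa_2\to2.469\ldots$ and $\kappa_3\to(13\sqrt{34}-34)/15$. In \eqref{rest}, $\delta\to0.092\ldots$ Hence $L(\mu)=\xi_2$.

If all late exponents are large, then at exceptional nodes $(t,d,\rho)$ is close to $(1/\ph,0,2/\ph^2)$ and $\delta<0.1$. So $L(\mu)=\limsup\kappa_3$. This equals $\xi_3$ if the exponents tend to infinity. If they all equal an even number $k$, it tends to $\xi_3$ as $k\to\infty$. In that case the limits of the parameters satisfy $t+d>1/\ph$ and $\eps<0$, by \eqref{before} and \eqref{after}. So \eqref{crit} shows that $L(\mu)>\xi_3$.

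Part (2) now follows from the example after Proposition~\ref{cost}.

To prove (1), let $L(\mu)<\xi_3$. By Theorem~\ref{penalty}, Lemma~\ref{gaps} and the computations above, the moves from some node on are repetitions of $\A$ or of $\A_2\B\A\A\A$. Accordingly $L(\mu)=\xi_i$ with $i=1$ or $i=2$. For every $m$, the derived word of that node is the image under $\sigma_i^m$ of a later derived word. All two-letter subwords of the later word occur in $\Omega_i$: for $i=1$ it does not contain $00$, and $\Omega_2$ contains all four such words. Hence the derived word of our node lies in $\Omega_i$. Replacing its letters by the loops gives $\omega$.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{hur}]
If $L(\mu)>\sqrt5$, there is nothing to prove. Otherwise the moves end with $\A\A\A\dots$, and $\kappa=(t+\ph)/(1-d)\ge t+\ph$ at all late nodes. The number $t$ is rational, and $t-1/\ph$ changes sign at every move. So $\kappa>\sqrt5$ infinitely often, and Proposition~\ref{cost} gives the required lengths.
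\end{proof}

\end{document}
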